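\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CIc}{C^\infty_c}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\pp}{\mathsf p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
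\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity under a lower Ricci bound]{Shapiro-Lopatinski conditions and
boundary value problems under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second order boundary value problems for systems on a complete
Riemannian manifold with boundary. We assume that the Ricci curvature and the
second fundamental form are bounded \emph{from below} and that the boundary has
a collar of uniform width. We prove that a problem with Lipschitz coefficients
satisfies the global $H^2$-regularity estimate if, and only if, it is uniformly
elliptic and satisfies the uniform Shapiro-Lopatinski condition. This covers
mixed Dirichlet/Robin problems with the strong Legendre condition. Gro{\ss}e and
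Nistor obtained these results for manifolds with bounded geometry. Here neither
an injectivity radius bound nor an upper curvature bound is needed. The
$H^{\ell+1}$-estimates follow under bounds on $\ell-2$ derivatives of the
curvature and $\ell$ derivatives of an extension of the normal, again with no
injectivity radius bound. As uniform charts are not available, we construct a
symbol calculus without coordinates. Examples show that none of the three
geometric hypotheses can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold with boundary $\Sigma$, and consider a second
order boundary value problem
\begin{equation}\label{eq.bvp}
 Pu=f\ \text{ in } M,\qquad C_0u=h_0,\quad C_1u=h_1\ \text{ on }\Sigma ,
\end{equation}
with $C_j$ of order $j$. When $M$ has bounded geometry, Gro{\ss}e and Nistor
characterized the problems that satisfy global regularity by a uniform
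Shapiro-Lopatinski condition \cite[Theorem 6.9]{GN}. Their main theorem
\cite[Theorem 1.1]{GN} establishes this regularity for mixed Dirichlet/Robin
problems. Bounded geometry requires positive injectivity radii and bounds on all
derivatives of the curvature $R$ and of the second fundamental form $\II$. It
provides uniform charts in which the coefficients can be frozen. We show that both
theorems remain true on manifolds that have no such charts.

Let $\nu$ be the inner unit normal. Our sign convention is that $\II>0$ for a
Euclidean ball. We fix an integer $\ell\ge1$.

\begin{assumption}\label{as.G}
$M$ is smooth, metrically complete, and of dimension $n\ge2$. There are
$K,\delta>0$ such that
\begin{enumerate}
\item[\bf(G1)] $\Ric\ge -K$;
\item[\bf(G2)] $\II\ge-K$;
\item[\bf(G3)] $(t,y)\mapsto\exp_y(t\nu)$ is a diffeomorphism of
$[0,4\delta)\times\Sigma$ onto an open set.
\end{enumerate}
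If $\ell\ge2$, and only in that case, we also require
\begin{enumerate}
\item[\bf(G4)] $R\in W^{\ell-2,\infty}$, and $\nu$ extends to a vector field in
$W^{\ell,\infty}(M;TM)$.
\end{enumerate}
\end{assumption}

The boundary may be empty and $M$ need not be connected. For example,
$M=[0,1]\times Y$ is allowed for $\ell=1$ whenever $Y$ is complete with Ricci
curvature bounded below. It is allowed for every $\ell$ if $Y$ is a hyperbolic
manifold with cusps.

Let $E,F_0,F_1\to M$ be Hermitian bundles with metric connections whose curvatures
lie in $W^{\ell-1,\infty}$. The operator $P$ acts on $E$, the operator $C_j$ takes
values in $F_j$, and
\[
 P=\nabla^*a\nabla+p_1\nabla+p_0,\qquad C_0u=c_0u|_\Sigma,\qquad
 C_1u=(c_1\nabla u+c_1'u)|_\Sigma .
\]
We assume that $a\in W^{\ell,\infty}(M)$, $p_0,p_1\in W^{\ell-1,\infty}(M)$,
$c_0\in W^{\ell+1,\infty}(M)$, and that $c_1,c_1'$ are polynomials in $\nu$ with
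coefficients in $W^{\ell,\infty}(M)$. The space $H^{k-1/2}(\Sigma)$ consists of the
traces of $H^k(M)$ and carries the quotient norm. In bounded geometry it is the
usual space, by the trace theorem \cite{GS}. Uniform ellipticity and the uniform
Shapiro-Lopatinski condition are recalled in Definition~\ref{def.SL}.

\begin{theorem}\label{thm.main}
Under Assumption~\ref{as.G}, the following are equivalent.
\begin{enumerate}[(i)]
\item There is $c>0$ such that all smooth, compactly supported $u$ satisfy
\begin{equation}\label{eq.main}
 \|u\|_{H^{\ell+1}}\le c\big(\|Pu\|_{H^{\ell-1}}+\|C_0u\|_{H^{\ell+1/2}}
 +\|C_1u\|_{H^{\ell-1/2}}+\|u\|_{H^1}\big).
\end{equation}
\item $P$ is uniformly elliptic and $(P,C_0,C_1)$ satisfies the uniform
Shapiro-Lopatinski condition.
\end{enumerate}
When they hold, every $u\in H^1(M;E)$ for which the right hand side of
\eqref{eq.main} is finite lies in $H^{\ell+1}(M;E)$ and satisfies \eqref{eq.main}.
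\end{theorem}

Let $\pa_\nu^au:=-a(\nu,\nabla u)$ be the outer conormal derivative. The next
statement contains \cite[Theorem 1.1]{GN}.

\begin{corollary}\label{cor.Robin}
Suppose Assumption~\ref{as.G} holds and $\Re a\ge c_a>0$ on $T^*M\otimes E$ (the
strong Legendre condition). Let $e_0\in W^{\ell+1,\infty}(M;\End E)$ be an
orthogonal projection along $\Sigma$, and let $e_1=1-e_0$. Let $Q$ be a tangential
first order operator on $e_1E|_\Sigma$ whose coefficients extend to
$W^{\ell,\infty}(M)$ and such that $Q+Q^*$ has order zero. Then the conclusions of
Theorem~\ref{thm.main} hold for $C_0=e_0$ and $C_1=e_1\pa_\nu^a+Qe_1$.
\end{corollary}

Subsection~\ref{ssec.sharp} shows that none of (G1)--(G3) can be omitted. It also
shows that (G1)--(G3) imply neither the $H^3$-estimate nor the $W^{2,p}$-estimate
for $p>2$. We do not consider $p<2$, and we do not claim that (G4) is the weakest
possible condition for $\ell\ge2$. The proof of Theorem~\ref{thm.main} has three
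ingredients.

\subsubsection*{The Ricci tensor commutes with the coefficients}
Integration by parts produces terms such as $\int\Ric(a\nabla u,\nabla u)$. These
have no sign, and $\Ric$ is not bounded. However, a tensor with bounded derivative
commutes with the curvature up to the derivative of a bounded tensor. After one
more integration by parts, the commutator becomes a lower order term.

\subsubsection*{A symbol calculus without coordinates}
It follows that operators with Lipschitz coefficients commute with each other at
high frequency. They generate a commutative $C^*$-algebra, and we prove that its
characters are limits of evaluations of symbols at covectors. This takes the place
of freezing the coefficients and yields an estimate in $H^1$.

\subsubsection*{From the energy space to regularity}
The $H^1$-estimate says that a certain self-adjoint operator $A$ on $H^1$ is
invertible. We show that $e^{isA}$ grows at most polynomially on $H^2$. Hence
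$A^{-1}$ preserves $H^2$.

\subsubsection*{Earlier results}
In bounded geometry, the results of \cite{GN} were preceded by work of Schick
\cite{Schick} and have recently been used in index theory \cite{Lyko}. Ammann,
Gro{\ss}e and Nistor \cite{AGN} treated Robin problems with $W^{\ell,\infty}$
coefficients, also in bounded geometry. Without injectivity radius bounds, the
estimates known to us concern Laplace operators. If $\Sigma=\emptyset$, Bochner's
formula gives the $H^2$-estimate for the Laplacian under (G1)
\cite{Bandara,GP,Pigola}. Han and Wang \cite{HW} recently obtained the
$W^{2,p}$-estimates for the Laplacian when $R$ is bounded. Conditions of the type
(G1)--(G3) are familiar from Neumann eigenvalue estimates \cite{Chen}. To our
knowledge, the case $\ell=1$ of Theorem~\ref{thm.main} is new even for scalar
operators with variable coefficients on manifolds without boundary.

Several tools are classical. Integrating the product of two second order operators
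by parts goes back to Ladyzhenskaya \cite{Lady}; see \cite{ASZ} for Bochner formulas
with tensor coefficients. The use of commutative $C^*$-algebras on non-compact
manifolds is in the spirit of Cordes \cite{Cordes}. Obtaining a functional calculus
from polynomial growth is an idea of Kahane and Dixmier \cite{Dixmier}.

\subsubsection*{Contents of the paper}
Section~\ref{sec.back} fixes the notation. Section~\ref{sec.prelim} contains the
commutator estimates and treats the Laplacian. The symbol calculus is built in
Section~\ref{sec.calc} and is used in Section~\ref{sec.energy} to prove the
$H^1$-estimate. Section~\ref{sec.reg} completes the proofs and gives the examples.

\section{Background material and notation}\label{sec.back}

\emph{Conditions (G1)--(G3) are assumed throughout, except in the examples of
Subsection~\ref{ssec.sharp}.}

\subsection{General notation}
The letters $W,W'$ denote Hermitian bundles with metric connections of bounded
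curvature. A \emph{tensor} is a section of some $TM^{\otimes k}\otimes W$, and we
identify $TM$ with $T^*M$. We write $\|\cdot\|$ for the $L^2(M)$-norm and
$\|\cdot\|_k$ for the norm of $H^k=\{u\mid\nabla^ju\in L^2,\ j\le k\}$. Sections in
$\CIc$ need not vanish on $\Sigma$. By completeness, $\CIc$ is dense in $H^1$. The
kernel of the trace map on $H^1$ is $H^1_0$.

The notation $A\lesssim B$, or $A=O(B)$, means $|A|\le cB$ with $c$ depending only
on $M$, the bundles, and the coefficients. We let $\Delta=\nabla^*\nabla$ and write
$u_{ij}$ for the components of $\nabla^2u$. Thus $u_{ij}-u_{ji}=O(|u|)$. For
$b\colon T^*M\otimes W\to T^*M\otimes W'$ we put
\[
 (b\nabla u)^i=b^{ij}\nabla_ju,\quad b(\xi,\eta)=b^{ij}\xi_i\eta_j,\quad
 B_b(u,v)=\int_M\la b\nabla u,\nabla v\ra,\quad D_b=\nabla^*b\nabla .
\]

\subsection{The collar}
By completeness, the coordinate $t$ in (G3) is the distance to $\Sigma$. Let
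$S=\nabla^2t$.

\begin{lemma}\label{lem.collar}
The form $\II$ is bounded. Moreover, $\tr S$ is bounded on $\{t\le3\delta\}$, and
$\int_0^{3\delta}|S|^2\,dt\lesssim1$ along every normal geodesic.
\end{lemma}

\begin{proof}
The function $m=\tr S$ satisfies
$m'=-|S|^2-\Ric(\pa_t,\pa_t)\le K-m^2/n$ and $m(0)=-\tr\II\le nK$. So $m$ is bounded
above. If $m(t_0)$ were very negative for some $t_0\le3\delta$, then $m$ would tend
to $-\infty$ before the time $t_0+\delta$, contradicting (G3). So $m$ is bounded on
$[0,3\delta]$. In particular $\tr\II$ is bounded, and then so is $\II$, by (G2).
Finally, integrate $|S|^2\le K-m'$.
\end{proof}

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[0,\delta]$ and has support
in $[0,2\delta)$. Put
\[
 N=\chi(t)\nabla t,\qquad \Pi=1-N\otimes N,\qquad L=D_\Pi,\qquad \omega=1+|\nabla N| .
\]
The function $\omega$ may be unbounded on $M$, but it is bounded on $\Sigma$. By
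Lemma~\ref{lem.collar}, the volume density in the coordinates $(t,y)$ is $1+O(t)$.
Along a normal geodesic,
$\sup_{t\le2\delta}|w|^2\lesssim\int_0^{3\delta}(|w|^2+|w||\nabla w|)\,dt$. Hence
every tensor $w\in H^1$ satisfies
\begin{equation}\label{eq.omega}
 \|\omega w\|^2+\|w\|^2_{L^2(\Sigma)}\lesssim\|w\|\,\|w\|_1 .
\end{equation}

\begin{definition}
A tensor $T$ is \emph{admissible} if it is locally Lipschitz, bounded, and
$|\nabla T|\lesssim\omega$. It is \emph{tangential} if, near $\Sigma$, its
contraction with $N$ in any index vanishes.
\end{definition}

Admissibility is preserved by products and contractions. The coefficients
$a,c_0,c_1,c_1'$ are admissible once we substitute $N$ for $\nu$. Since $\omega$ is
continuous, local mollification shows that an admissible tensor is a uniform limit
of smooth ones with comparable bounds.

We identify the fibers along a normal geodesic by parallel transport. Since
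$\int_0^t\omega\lesssim\sqrt t$, the following holds for $t\le2\delta$.
\begin{equation}\label{eq.close}
\parbox{0.85\textwidth}{Admissible tensors differ from their values at $t=0$ by
$O(\sqrt t)$. Parallel transport in $TM$ differs by $O(\sqrt t)$ from the
identification given by the coordinates $(t,y)$. The connections of $W$ on the level
sets of $t$ differ from each other by bounded terms.}
\end{equation}

\begin{remark}
Condition (G4) holds if $R$ and $\II$ lie in $W^{\ell-1,\infty}$. Indeed, the
Riccati equation $\nabla_{\pa_t}S=-S^2-R(\cdot,\pa_t)\pa_t$ bounds $S$ on a smaller
uniform collar. Differentiating it $k\le\ell-1$ times gives a linear equation for
$\nabla^kS$ whose coefficients and initial values are bounded, by induction on $k$.
So a cut-off of $\nabla t$ lies in $W^{\ell,\infty}$. In particular, bounded
geometry implies Assumption~\ref{as.G} for all $\ell$.
\end{remark}

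\subsection{Boundary value problems}
For $y\in\Sigma$, $\xi\in T^*_y\Sigma$, and $w\colon\RR_+\to E_y$, let
$\pa_\xi w=\nu\otimes w'+i\xi\otimes w$.

\begin{definition}\label{def.SL}
The operator $P$ is \emph{uniformly elliptic} if
$|\xi|^2|v|\lesssim|a(\xi,\xi)v|$ for all $x\in M$, $\xi\in T_x^*M$, and $v\in E_x$.
The \emph{uniform Shapiro-Lopatinski condition} holds if
\[
 \|w\|_{H^1(\RR_+)}\lesssim|c_0w(0)|+|c_1\pa_\xi w(0)|
\]
for all $y\in\Sigma$, all unit $\xi\in T_y^*\Sigma$, and all $w\in H^1(\RR_+;E_y)$
with $a_y(\xi-i\nu\pa_s,\xi-i\nu\pa_s)w=0$.
\end{definition}

For uniformly elliptic $P$, this is the condition of \cite[Definition 6.8]{GN} after
a Fourier transform along the boundary.

If $u\in H^1$ and $Pu\in L^2$, the distribution $C_1u$ is defined by
\begin{equation}\label{eq.weak}
 \la C_1u,\psi\ra_\Sigma=\lim_{\epsilon\to0}\frac1\epsilon\int_{t<\epsilon}
 \la c_1\nabla u+c_1'u,\psi\ra,\qquad\psi\in\CIc(M;F_1).
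\end{equation}
For uniformly elliptic $P$, the limit exists by \eqref{eq.Green} below. It does not
change if $c_1$ is changed by $O(t)$, and it is the usual trace when $u\in H^2$.

\section{Preliminary results}\label{sec.prelim}

Lower order terms will be measured by
\[
 \cE(u,v)=\|u\|_1^{1/2}\|u\|_2^{1/2}\|v\|_2+\|u\|_2\|v\|_1^{1/2}\|v\|_2^{1/2}.
\]

\subsection{Residual tensors}
A smooth tensor $\Theta$ is \emph{residual}, written $\Theta\equiv0$, if it is a
finite sum of terms of two kinds:
\begin{itemize}
\item tensors of size $O(\omega^2)$;
\item contractions of $T\otimes\nabla Z$, where $T,Z$ are smooth, $T$ is admissible,
and $|Z|\lesssim\omega$.
\end{itemize}
This class is stable under contractions, permutations of indices, and products with
smooth admissible tensors. One integration by parts and \eqref{eq.omega} give
\begin{equation}\label{eq.res}
 \int_M\la\Theta\nabla u,\nabla v\ra=O(\cE(u,v)),\qquad u,v\in\CIc,\quad\Theta\equiv0 .
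\end{equation}

\begin{lemma}\label{lem.Ric}
We have $\Ric N\equiv0$. If $T\in\Gamma(\End(TM)\otimes W)$ is smooth and
admissible, then $\Ric T\equiv T\Ric$. If $\alpha,\beta\in\Gamma(\End TM)$ are
smooth, admissible, and symmetric, then $\Ric\,[\alpha,\beta]\equiv0$.
\end{lemma}

\begin{proof}
By the Ricci identity, $R(x,y)N$ and $[R(x,y),T]$ are antisymmetrized second
derivatives of $N$ and $T$, up to bounded terms. So they are residual, and the first
claim follows. Write $R(x,y,z,w)=\la R(x,y)z,w\ra$. Using also the pair symmetry of
$R$, we get
\begin{equation}\label{eq.move}
 R(x,y,Tz,w)\equiv R(x,y,z,T^tw),\qquad R(Tx,y,z,w)\equiv R(x,T^ty,z,w).
\end{equation}
Therefore
\begin{align*}
 \Ric(y,Tz)&=\textstyle\sum_iR(e_i,y,Tz,e_i)\equiv\sum_iR(e_i,y,z,T^te_i)\\
 &=\textstyle\sum_iR(Te_i,y,z,e_i)\equiv\Ric(T^ty,z),
\end{align*}
which is the second claim.

The tensor $R(\alpha x,y,z,w)$ is skew in $(z,w)$ and satisfies the Bianchi identity
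in $(y,z,w)$. By \eqref{eq.move}, it is also skew in $(x,y)$ modulo residual tensors.
These three linear relations imply pair symmetry, so
$R(\alpha x,y,z,w)\equiv R(x,y,\alpha z,w)$. The same holds for $\beta$. Consequently,
\begin{align*}
 R(\alpha\beta x,y,z,w)&\equiv R(\beta x,\alpha y,z,w)\equiv R(x,\alpha y,\beta z,w)\\
 &\equiv R(\alpha x,y,\beta z,w)\equiv R(\beta\alpha x,y,z,w).
\end{align*}
Contracting $y$ with $z$ gives the last claim.
\end{proof}

\subsection{Commutator estimates}

\begin{proposition}\label{prop.Bochner}
Let $b$ and $T$ be smooth and admissible, with $T$ tangential. Then, for
$u,v\in\CIc$,
\begin{equation}\label{eq.Bochner}
 B_b(u,D_Tv)=\int_M\la b^{ik}u_{jk},T^{jl}v_{il}\ra
 +\int_M\la\Ric\, b\nabla u,T\nabla v\ra+O(\cE(u,v)).
\end{equation}
\end{proposition}

\begin{proof}
Let $X=b\nabla u$ and $Y=T\nabla v$. The left hand side is
$-\int\la X^i,\nabla_i\nabla_jY^j\ra$. We have
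$\nabla_i\nabla_jY^j=\nabla_j\nabla_iY^j-\Ric_{ij}Y^j+O(|Y|)$. Integrating by parts
in $j$, we obtain
\[
 \int_M\la\nabla_jX^i,\nabla_iY^j\ra+\int_M\la\Ric X,Y\ra
 +\int_\Sigma\la X^i,\nu_j\nabla_iY^j\ra+O(\|X\|\|Y\|).
\]
Since $N_jY^j=0$ near $\Sigma$, we have $\nu_j\nabla_iY^j=-Y^j\nabla_iN_j=O(|Y|)$ on
$\Sigma$. Also $\nabla_jX^i=b^{ik}u_{jk}+O(\omega|\nabla u|)$, and similarly for $Y$.
Now apply \eqref{eq.omega}.
\end{proof}

\begin{corollary}\label{cor.comm}
Let $u,v\in\CIc$.
\begin{enumerate}[(i)]
\item $B_b(u,Lv)-B_b(Lu,v)=O(\cE(u,v))$ for every admissible $b$.
\item $B_\alpha(u,D_\beta v)-B_\alpha(D_\beta u,v)=O(\cE(u,v))$ for $\alpha,\beta$
as in Lemma~\ref{lem.Ric}, with $\beta$ tangential.
\item $\|\Pi^{1/2}\nabla^2u\|^2\le\Re B_g(u,Lu)+O(\cE(u,u))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we may assume by approximation that $b$ is smooth. Apply \eqref{eq.Bochner}
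to $B_b(u,Lv)$ and to $B_b(Lu,v)=\overline{B_{b^*}(v,Lu)}$. The Hessian terms agree
up to $O(\cE)$. By Lemma~\ref{lem.Ric}, $\Pi\Ric\equiv\Ric$, and so
$\Pi\Ric\,b\equiv b\Ric\,\Pi$. Now use \eqref{eq.res}. Part (ii) is proved in the
same way, using $\beta\Ric\,\alpha\equiv\alpha\Ric\,\beta$. Part (iii) follows from
\eqref{eq.Bochner}, $\Pi\Ric\equiv\Ric$, and (G1).
\end{proof}

\subsection{Regularity for the Laplacian}
For $u,v\in\CIc(M;W)$, put
\[
 [u,v]=\la u,Lv\ra_{H^1},\qquad
 \tau(u)=\|\Pi^{1/2}\nabla^2u\|+\|u\|_1^{1/2}\|u\|_2^{1/2}.
\]
Splitting $\nabla^2u$ into normal and tangential components gives
\begin{equation}\label{eq.normal}
 \|\nabla^2u+(N\otimes N)\,\Delta u\|\lesssim\tau(u),\quad\text{hence}\quad
 \|u\|_2\lesssim\|\Delta u\|+\tau(u).
\end{equation}
By Corollary~\ref{cor.comm},
\begin{equation}\label{eq.bracket}
 [u,v]=\overline{[v,u]}+O(\cE(u,v)),\qquad \tau(u)^2\lesssim|[u,u]|+\cE(u,u).
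\end{equation}

\begin{lemma}\label{lem.bdry}
We have $\int_\Sigma\la\psi,Lv\ra=O(\|\psi\|_1\tau(v))$ for $\psi\in H^1$, and
$[u,v]=O(\|u\|_2\tau(v))$. If $v|_\Sigma=0$, then $Lv|_\Sigma=0$.
\end{lemma}

\begin{proof}
Let $Y=\Pi\nabla v$ and $U^j=\nabla_i(N^iY^j-Y^iN^j)$. Then $\|U\|\lesssim\tau(v)$ by
\eqref{eq.omega}. Since $\Ric$ is symmetric, $\dv U=O(|Y|)$. On $\Sigma$ we have
$\la U,\nu\ra=-\dv Y=Lv$. The divergence theorem gives the first claim. The second
follows from
\begin{equation}\label{eq.br2}
 [u,v]=\la(\Delta+1)u,Lv\ra-\int_\Sigma\la\nabla_Nu,Lv\ra
\end{equation}
and $\|Lv\|\lesssim\tau(v)$. Finally, $L$ restricts on $\Sigma$ to the Laplacian of
$\Sigma$.
\end{proof}

\begin{proposition}\label{prop.Lap}
Let $f\in L^2$ and $\psi\in H^1$. Suppose that $u\in V$ satisfies
$\la u,v\ra_{H^1}=\la f,v\ra+\int_\Sigma\la\psi,v\ra$ for all $v\in V$, where $V=H^1$
or $V=H^1_0$. Then $u\in H^2$ and $\|u\|_2\lesssim\|f\|+\|\psi\|_1$. Moreover,
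$\CIc\cap V$ is dense in $H^2\cap V$.
\end{proposition}

\begin{proof}
Clearly $\|u\|_1\lesssim\|f\|+\|\psi\|_1$. If $u\in\CIc$, then
\eqref{eq.normal}--\eqref{eq.br2} give
\[
 \|u\|_2^2\lesssim\|\Delta u\|^2+(\|f\|+\|\psi\|_1)\|u\|_2+\|u\|_1^{1/2}\|u\|_2^{3/2},
\]
and the estimate follows.

Next, $\Delta+1$ maps the sections in $\CIc$ that satisfy the Neumann (respectively,
Dirichlet) condition onto a dense subspace of $L^2$. This is the usual consequence
of completeness \cite{Strichartz}. Indeed, a section $w$ orthogonal to the range is a
smooth solution of the homogeneous problem, by local regularity \cite{LM}. Testing
with $\zeta^2w$ gives $\|\zeta w\|\le\||\nabla\zeta|w\|$ for compactly supported
Lipschitz $\zeta$, so $w=0$.

In the Neumann case, approximate $\psi$ in $H^1$ by $\psi_k\in\CIc$. By the above,
there are $u_k\in\CIc$ with $-\nabla_\nu u_k=\psi_k$ on $\Sigma$ and
$(\Delta+1)u_k\to f$. In the Dirichlet case, take $u_k|_\Sigma=0$ instead. By the
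estimate, $u_k$ converges in $H^2$, and its limit is $u$. Every $u\in H^2\cap V$
arises in this way, with $f=(\Delta+1)u$ and $\psi=-\nabla_Nu$.
\end{proof}

In particular, $[\cdot,\cdot]$, \eqref{eq.normal}, \eqref{eq.bracket}, and the bound
$[u,v]=O(\|u\|_2\tau(v))$ extend to $H^2$. Let $\Delta_{\mathrm{Neu}}$ be the Neumann
Laplacian. Its domain is contained in $H^2$, and the sections in $\CIc$ satisfying
the Neumann condition form a core.

\section{A symbol calculus without coordinates}\label{sec.calc}

\subsection{The setting}
Let $\cF\to M$ be the principal bundle of unitary frames of $E$, $F_0$, and $F_1$,
with compact structure group $G$. On $\cF$ we consider functions and sections of the
pull-backs of the bundles $TM^{\otimes k}$. The symbol $\nabla$ denotes the
horizontal covariant derivative. Such an object has \emph{finite type} if its
$G$-translates span a finite dimensional space. It is then a component of a tensor
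on $M$ with values in a bundle associated to $\cF$, and that bundle has bounded
curvature. So Sections~\ref{sec.back} and \ref{sec.prelim} apply to objects of finite
type, with constants that depend on the representations involved. The advantage of
$\cF$ is that our coefficients become matrices of scalar tensors.

Fix a sequence $1\le\mu_j\to\infty$ and a free ultrafilter, along which all limits in
$j$ are taken. We usually omit the index $j$. On $L^2(\cF)$, let
\[
 \Lambda=(\Delta_{\mathrm{Neu}}+\mu^2)^{1/2}.
\]
We let it act also on $L^2(\RR_+\times\cF)$, where the variable $s\in\RR_+$ is a
parameter. Consider the bounded sequences $(x_j)$ in $L^2(\RR_+\times\cF)$ that lie
in a finite sum of $G$-isotypic components independent of $j$. Give them the
seminorm $\lim\|x_j\|$, and let $\cK$ be the Hilbert space obtained by separation and
completion. For sequences of operators, we write $X\approx Y$ if $\|X_j-Y_j\|\to0$ on
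each isotypic component.

Let $f$ be a function, $q$ a tangential vector field, and $T$ a tangential
endomorphism field on $\cF$. We take all of them real, smooth, admissible, and of
finite type. The \emph{basic operators} $D$, their orders $k$, and their symbols are
\[
 f\ \ (k=0):\ f,\qquad D_q=-i\nabla_q\ \ (k=1):\ \la q,\xi\ra,\qquad
 D_T\ \ (k=2):\ \la T\xi,\xi\ra .
\]
The symbols are functions of $(p,\xi)$, where $p\in\cF$ lies over $x\in M$ and
$\xi\in T^*_xM$.

\begin{lemma}\label{lem.X}
We have $\Lambda^{-1}D\Lambda^{1-k}\approx D\Lambda^{-k}$. These sequences define a
bounded self-adjoint operator $X_D$ on $\cK$, also denoted $X_f$, $X_q$, or $X_T$.
All the $X_D$ commute, and
\[
 X_T=X_{T^t},\qquad X_fX_T=X_{fT},\qquad X_qX_{q'}=X_{q\otimes q'},\qquad
 \|X_T\|\le\sup|T| .
\]
\end{lemma}

\begin{proof}
Let $|u|_r=\|\Lambda^ru\|$ for $r=0,1,2$, and let
$|u|_{r+1/2}=(|u|_r|u|_{r+1})^{1/2}$. By \eqref{eq.omega} and
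Proposition~\ref{prop.Lap}, on the domain of $\Lambda^2$ we have
\[
 \|\omega u\|\lesssim|u|_{1/2},\qquad\|\omega\nabla u\|\lesssim|u|_{3/2},\qquad
 \|u\|_2\lesssim|u|_2 .
\]
If $T$ is skew, then $D_T$ is a first order operator with coefficients $O(\omega)$.
So $D_T\Lambda^{-2}\approx0\approx\Lambda^{-1}D_T\Lambda^{-1}$, and we may assume that
$T$ is symmetric.

Let $\alpha$ be admissible. Commuting $\nabla$ with $\nabla_q$ and using that $q$ is
tangent to $\Sigma$, we get
\begin{equation}\label{eq.q}
 B_\alpha(D_qu,v)-B_\alpha(u,D_qv)=O(|u|_{3/2}|v|_1).
\end{equation}
For $u,v$ in the domain of $\Lambda^2$, let
$\cC(u,v)=\la Du,\Lambda^2v\ra-\la\Lambda^2u,D^*v\ra$, where $D^*$ is the formal
adjoint. Then
\begin{equation}\label{eq.C}
 \cC(u,v)\lesssim\begin{cases}
 |u|_{1/2}|v|_1+|u|_1|v|_{1/2}, & k=0,\\
 |u|_{3/2}|v|_1+|u|_2|v|_{1/2}, & k=1,\\
 |u|_{3/2}|v|_2+|u|_2|v|_{3/2}, & k=2.
 \end{cases}
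\end{equation}
The first line is the Leibniz rule. The second follows from \eqref{eq.q} and
$D_q^*=D_q+O(\omega)$. The third is Corollary~\ref{cor.comm}(ii) with $\alpha=g$.

Let $J_r=(\Lambda^2+r^2)^{-1}$, so that $\Lambda^{-1}=\frac2\pi\int_0^\infty J_r\,dr$.
For $x,y$ in the domain of all powers of $\Lambda$,
\[
 \la(\Lambda^{-1}D-D\Lambda^{-1})\Lambda^{1-k}x,y\ra
 =-\frac2\pi\int_0^\infty\cC(J_r\Lambda^{1-k}x,J_ry)\,dr .
\]
We have $\|\Lambda^iJ_r\|\lesssim(r+\mu)^{i-2}$ for $i=0,1,2$. So in each of the three
cases, the integrand is $O((r+\mu)^{-3/2}\|x\|\|y\|)$. The integral is therefore
$O(\mu^{-1/2}\|x\|\|y\|)$, which proves the first claim.

The operators $f$, $D_q\Lambda^{-1}$, and $\Lambda^{-1}D_T\Lambda^{-1}$ are bounded by
the suprema of their coefficients on all of $L^2$. The first and the third are
self-adjoint, and $(D_q\Lambda^{-1})^*\approx\Lambda^{-1}D_q\approx D_q\Lambda^{-1}$.
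So $X_D$ is bounded and self-adjoint.

We have $X_fX_q=X_{fq}$, $X_fX_T=X_{fT}$, and $X_q^*X_{q'}=X_{q\otimes q'}$. These
products are self-adjoint, so their factors commute. Corollary~\ref{cor.comm}(ii),
applied to $u=\Lambda^{-2}x$ and $v=\Lambda^{-2}y$, shows that $X_T$ and $X_{T'}$
commute. Finally, take $u=\Lambda^{-2}x$ and $v=\Lambda^{-1}y$. Then \eqref{eq.C}
gives $\Lambda D_q\Lambda^{-2}\approx\Lambda^{-1}D_q$, and \eqref{eq.q} gives
\[
 (\Lambda^{-1}D_T\Lambda^{-1})(\Lambda D_q\Lambda^{-2})\approx
 (D_q\Lambda^{-1})^*(D_T\Lambda^{-2}).
\]
That is, $X_TX_q=X_qX_T$.
\end{proof}

\subsection{The characters}
Let $\mathfrak A$ be the commutative unital $C^*$-algebra generated by the $X_D$. A
character of $\mathfrak A$ gives a positive functional of $T$. The difficulty is to
show that this functional comes from a single covector, and not just from an average
of covectors.

\begin{proposition}\label{prop.char}
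Let $\phi$ be a character of $\mathfrak A$, and let finitely many basic operators $D$
and $\epsilon>0$ be given. Then there is $(p,\xi)$ with $|\xi|\le1$ at which the
symbol of each $D$ differs from $\phi(X_D)$ by less than $\epsilon$.
\end{proposition}

\begin{proof}
We abbreviate $\phi(X_f)$ to $\phi(f)$, and similarly for $q$ and $T$.

\emph{Step 1: the base point.} Given $f_1,\dots,f_r$, the function
$\sum(f_i-\phi(f_i))^2$ is annihilated by $\phi$, so its infimum is zero. Hence there
is an ultrafilter on $\cF$ along which every $f$ tends to $\phi(f)$. Choose an
orthonormal basis of the tangent space at each point. Let $q_\infty\in\RR^n$ and
$T_\infty\in M_n(\RR)$ be the limits of $q$ and $T$ along this ultrafilter.

Let $\cL$ be the algebra of all $T$ as above. Then $\cA=\{T_\infty\mid T\in\cL\}$ is a
subalgebra of $M_n(\RR)$ closed under transposition. Suppose $T_\infty=0$, and let
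$f=(1-|T|^2/c)^r$ with $c>\sup|T|^2$. Then $\phi(f)=1$, so
$|\phi(T)|=|\phi(fT)|\le\sup|fT|$, which tends to $0$ as $r\to\infty$. Thus $\phi$
defines a linear functional on $\cA$, with $\phi(T^t)=\phi(T)$ and $\phi(T^tT)\ge0$.

\emph{Step 2: a rank bound.} By Wedderburn's theorem, $\cA$ is a direct sum of
algebras $M_k(\KK)$, with $\KK\in\{\RR,\mathbb C,\mathbb H\}$. Such a summand acts on
its own orthogonal summand $(\KK^k)^m$ of $\RR^n$, where $m\ge1$. By the spectral
theorem, on this summand
\[
 \phi(T)=\textstyle\sum_{i=1}^r\Re\,v_i^*Tv_i ,
\]
with non-zero, pairwise orthogonal $v_i\in\KK^k$. We claim that $r\le m$. This is
clear if $k=1$, so let $k\ge2$.

By Lemma~\ref{lem.Ric}, $\mathcal I=\{T\in\cL\mid\Ric T\equiv0\}$ is a two-sided
ideal that contains the commutators of symmetric elements. Our summand is simple and
contains a non-zero commutator of this kind. So it lies in the image of $\mathcal I$.

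Let $v\in\KK^k$ be a unit vector and $\kappa=\dim_\RR\KK$. Consider the $d=r\kappa$
matrices $v\,\theta\,v_i^*/|v_i|^2$, where $\theta$ runs through an orthonormal real
basis of $\KK$. Lift them to $\gamma_1,\dots,\gamma_d\in\mathcal I$, and lift $vv^*$
to $e\in\cL$. Put $T_{ab}=\gamma_a^t\gamma_b\in\mathcal I$ and
$T_0=\sum_a\gamma_a^te\gamma_a$. Then
\[
 \phi(T_{ab})=\delta_{ab},\qquad\phi(T_0)=d,\qquad\phi(|e|^2)=\kappa m ,
\]
where $|e|$ is the Hilbert-Schmidt norm on $\RR^n$.

Let $x\in\cK$ have finite type, and put $u=\Lambda^{-2}x$ and
$h=\sum_a\gamma_a(\nabla^2u)\gamma_a^t$. Pointwise,
$|h|^2=\sum_{a,b}T_{ab}^{ik}T_{ab}^{jl}u_{ij}\overline{u_{kl}}$. Apply
\eqref{eq.Bochner} to the pair $(T_{ba},T_{ab})$. The Ricci term is residual, because
$T_{ba}\in\mathcal I$. Since $\cE(u,u)\to0$, we obtain
\[
 \lim\|h\|^2=\sum_{a,b}\lim\la D_{T_{ba}}u,D_{T_{ab}}u\ra
 =\sum_{a,b}\la X_{T_{ab}}^2x,x\ra .
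\]
On the other hand, $\tr(eh)=-D_{T_0}u+O(\omega|\nabla u|)$ and $|\tr(eh)|\le|e||h|$.
Therefore
\[
 |\la X_{T_0}x,x\ra|^2\le\la X_{|e|^2}x,x\ra\sum_{a,b}\la X_{T_{ab}}^2x,x\ra .
\]
A character is a limit of vector states. So $d^2\le\kappa m\,d$, that is, $r\le m$.

\emph{Step 3: the covector.} Let $\xi\in\RR^n$ have the component
$(v_1,\dots,v_r,0,\dots,0)$ in each $(\KK^k)^m$, and no other component. Then
$\phi(T)=\la T_\infty\xi,\xi\ra$ for all $T\in\cL$. If a symmetric $T$ lifts the unit
of $\cA$, then so does $2T-T^2\le1$. Hence $|\xi|^2=\phi(2T-T^2)\le1$. Finally,
\[
 \phi(q)\phi(q')=\phi(q\otimes q')=\la q_\infty,\xi\ra\la q'_\infty,\xi\ra .
\]
After replacing $\xi$ by $-\xi$ if necessary, we have $\phi(q)=\la q_\infty,\xi\ra$
for all $q$. It remains to choose $p$ in a suitable set of the ultrafilter.
\end{proof}

\begin{corollary}\label{cor.pos}
Let $H$ be a self-adjoint matrix whose entries are polynomials in the $X_D$ and in
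bounded operators that commute with $\mathfrak A$. Let $H_{p,\xi}$ be obtained by
replacing each $X_D$ with its symbol at $(p,\xi)$. If $H_{p,\xi}\ge0$ for all $p$ and
all $|\xi|\le1$, then $H\ge0$.
\end{corollary}

\begin{proof}
The operator $H$ and $\mathfrak A$ generate a commutative $C^*$-algebra. Choose a
character $\phi$ of it such that $\phi(H)$ is the minimum of the spectrum of $H$.
There are unit vectors $U$ that are arbitrarily good approximate eigenvectors for $H$
and for the finitely many $X_D$ involved, with the eigenvalues given by $\phi$. By
Proposition~\ref{prop.char}, $\phi(H)$ is then a limit of numbers
$\la H_{p,\xi}U,U\ra\ge0$.
\end{proof}

\section{The Shapiro-Lopatinski condition and the energy estimate}\label{sec.energy}

\emph{In this section we assume condition (ii) of Theorem~\ref{thm.main}.}

\subsection{A variational form of the boundary condition}
Define the admissible tensors
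\[
 k=\chi(2t)\,c_1(N)\,a(N,N)^{-1},\qquad q=\chi(2t)c_1-k\,a(N,\cdot),\qquad
 b^{ij}=ka^{ij}+N^iq^j-q^iN^j .
\]
Then $q(N)=0$, and $b(N,\cdot)=c_1$ for $t\le\delta/2$. Since $b-ka$ is skew in
$(i,j)$,
\[
 D_bu=kD_au+\beta\nabla u+\beta'u,\qquad|\beta|\lesssim\omega,\quad|\beta'|\lesssim1 .
\]
Let $u\in H^1$ with $Pu\in L^2$, and let $\psi\in\CIc$. Testing this identity with
$\psi\min(t/\epsilon,1)$ and letting $\epsilon\to0$ gives
\begin{equation}\label{eq.Green}
 B_b(u,\psi)=\la kD_au+\beta\nabla u+\beta'u,\psi\ra-\la C_1u-c_1'u,\psi\ra_\Sigma .
\end{equation}
For $u\in H^1(M;E)$ we put
\begin{equation}\label{eq.N}
 \cN(u)=\|B_a(u,\cdot)\|_{H^1_0(M;E)^*}+\|B_b(u,\cdot)\|_{H^1(M;F_1)^*}
 +\dist_{H^1}(c_0u,H^1_0).
\end{equation}

\subsection{The model problem}
Let $y\in\Sigma$, $\xi\in T_y^*\Sigma$, and $w\in H^1(\RR_+;E_y)$. Define
$\cN_{y,\xi}(w)$ by \eqref{eq.N}, with $M$ replaced by $\RR_+$, $\nabla$ replaced by
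$\pa_\xi$ in the two forms, and the coefficients frozen at $y$. The last term of
$\cN_{y,\xi}(w)$ is then $|c_0w(0)|$.

\begin{lemma}\label{lem.ODE}
For $|\xi|\le1$, we have $\|w\|_{H^1}\lesssim\cN_{y,\xi}(w)+(1-|\xi|)\|w\|_{L^2}$.
\end{lemma}

\begin{proof}
First let $|\xi|=1$. Extend the functional $B_a(w,\cdot)$ from $H^1_0(\RR_+)$ to
$H^1(\RR)$ with the same norm, and solve the resulting equation on $\RR$ by Fourier
transform. By uniform ellipticity, the solution $w_1$ satisfies
$\|w_1\|_{H^1}\lesssim\cN_{y,\xi}(w)$. The function $w_2=w-w_1$ solves the homogeneous
equation on $\RR_+$. As in \eqref{eq.Green},
$B_b(w_2,\psi)=-\la c_1\pa_\xi w_2(0),\psi(0)\ra$. So the Shapiro-Lopatinski condition
gives $\|w_2\|_{H^1}\lesssim\cN_{y,\xi}(w_2)\lesssim\cN_{y,\xi}(w)$.

In general, choose a unit covector $\xi'$ with $|\xi-\xi'|=1-|\xi|$. Integrating the
mixed terms by parts, we get
\[
 \cN_{y,\xi'}(w)-\cN_{y,\xi}(w)\lesssim(1-|\xi|)(\|w\|_{L^2}+|w(0)|).
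\]
It remains to use $|w(0)|^2\le2\|w\|_{L^2}\|w\|_{H^1}$.
\end{proof}

\subsection{The global estimate}

\begin{theorem}\label{thm.energy}
For all $u\in H^1(M;E)$, we have $\|u\|_1\lesssim\cN(u)+\|u\|$.
\end{theorem}

\begin{proof}
Otherwise, there are $u_j$ with $\|u_j\|_1=1$ and $\cN(u_j)+\|u_j\|\to0$. Choose
$\mu_j\to\infty$ such that $\mu_j(\cN(u_j)+\|u_j\|)\to0$. Let $\cN_j$ be defined like
$\cN$, using the norm $\|\Lambda\,\cdot\,\|$ on $H^1$. Call a sequence $(u_j)$
\emph{null} if $\|\Lambda u_j\|$ is bounded and $\cN_j(u_j)+\mu_j\|u_j\|\to0$. Our
sequence is null, and $\|\Lambda u_j\|\to1$. By the Leibniz rule, the product of a
null sequence with a fixed Lipschitz function of $t$, constant for $t\ge2\delta$, is
null.

We view sections as equivariant functions on $\cF$. The inequalities that we deduce
from Corollary~\ref{cor.pos} are stable under uniformly small changes of the
coefficients. So, when applying it, we may treat the coefficients as smooth.

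\emph{Step 1: the interior.} Let $(u_j)$ be null and supported in $\{t\ge\epsilon\}$.
Let $0\le\zeta\le1$ be a smooth function of $t$ that vanishes near $\Sigma$ and equals
$1$ for $t\ge\epsilon/2$. The sequence $\Lambda^{-1}D_{\zeta a}\Lambda^{-1}$ defines a
matrix $\mathbf A_0$ over $\mathfrak A$ with symbol $\zeta a(\xi,\xi)$. By uniform
ellipticity and Corollary~\ref{cor.pos},
\[
 \|U\|^2\lesssim\|\mathbf A_0U\|^2+\la(1-X_{\zeta g})U,U\ra .
\]
Take $U=(\Lambda u_j)$, multiplied by a fixed unit vector of $L^2(\RR_+)$. Both terms
on the right vanish, so $\lim\|\Lambda u_j\|=0$.

This finishes the proof if $\Sigma=\emptyset$. Otherwise it shows that, for every
$\epsilon>0$, there is a null sequence supported in $\{t\le\epsilon\}$ with
$\lim\|\Lambda u_j\|=1$.

\emph{Step 2: an estimate on $\RR_+\times M$.} We have no curvature bound on $\Sigma$,
so we use $M$ itself as the tangential manifold. For
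$\hat u,\hat v\in H^1(\RR_+\times M)$, let
\[
 \hat\nabla\hat u=N\otimes\pa_s\hat u+\Pi\nabla\hat u,\qquad
 \hat B_a(\hat u,\hat v)=\int_{\RR_+\times M}\la a\hat\nabla\hat u,\hat\nabla\hat v\ra .
\]
Put $U=(U_1,U_2)=(\pa_s\hat u,\Lambda\hat u)$, and define $V$ from $\hat v$ in the same
way. Then $\hat B_a(\hat u,\hat v)=\la\mathbf AU,V\ra$. The entries of $\mathbf A$ come
from $a(N,N)$, $a(N,\Pi\,\cdot)$, $a(\Pi\,\cdot,N)$, and $\Pi a\Pi$, so they define
elements of $\mathfrak A$. Define $\mathbf B$ from $b$ in the same way. By
Lemma~\ref{lem.X}, $\Lambda c_0\Lambda^{-1}\approx c_0$, so $c_0\hat u$ corresponds to
$c_0U$.

Let $\pp$ be the projection of $\cK^2$ onto the closure of the sequences of the form
$(\pa_s\hat u,\Lambda\hat u)$. Let $\pp_0$ be the corresponding projection for
$\hat u|_{s=0}=0$. By Lemma~\ref{lem.X}, replacing $\hat u$ with
$\Lambda^{-1}D\Lambda^{1-k}\hat u$ replaces $U$ with $X_DU$. So the ranges of $\pp$ and
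$\pp_0$ are invariant under $\mathfrak A$, and both projections commute with
$\mathfrak A$.

Let $\vartheta=\int_0^t\chi$. We claim that, for $U$ in the range of $\pp$,
\begin{multline}\label{eq.cyl}
 \|U\|^2\lesssim\|\pp_0\mathbf AU\|^2+\|\pp\mathbf BU\|^2+\|(1-\pp_0)c_0U\|^2\\
 +\la(1-X_{\Pi^2})U_2,U_2\ra+\la\vartheta U,U\ra .
\end{multline}
By Corollary~\ref{cor.pos}, it suffices to prove this with the $X_D$ replaced by their
symbols at $(p,\xi)$, $|\xi|\le1$. Let $x\in M$ be the point below $p$. If
$t(x)\ge\delta/2$, the last term alone suffices. So let $x=(t,y)$ with $t<\delta/2$.
By the spectral theorem for $\Lambda$ and a rescaling of $s$, we may take $\Lambda=1$.
The inequality is then Lemma~\ref{lem.ODE} for the covector $\Pi\xi$, with the
coefficients at $x$ in place of those at $y$. By \eqref{eq.close}, this change costs
$O(t\|U\|^2)$, which is covered by the last term. This proves \eqref{eq.cyl}.

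\emph{Step 3: return to $M$.} Let $(u_j)$ be a null sequence supported in
$\{t\le\epsilon\}$ with $\lim\|\Lambda u_j\|=1$. Choose a real
$\varphi\in\CIc(0,\epsilon)$ with $\int\varphi^2=1$. Using the collar coordinates and
parallel transport, put
\[
 \hat u_j(s,t,y)=\varphi(t)\,u_j(s,y).
\]
To a test section $\hat v$ we associate the section
$v(s,y)=\chi(s)\int\varphi(t)\hat v(s,t,y)\,dt$ on $M$. Then
$\|\Lambda v\|\lesssim\|V\|$, and $v\in H^1_0$ if $\hat v|_{s=0}=0$. The constants below
are independent of $\epsilon$, and the terms $o(1)$ refer to $j\to\infty$ with
$\epsilon$ fixed.

By \eqref{eq.close}, $\|U\|^2=1+O(\sqrt\epsilon)$ and
\[
 \hat B_a(\hat u_j,\hat v)=B_a(u_j,v)+\big(O(\sqrt\epsilon)+o(1)\big)\|V\| .
\]
The same holds for $b$. Hence $\|\pp_0\mathbf AU\|+\|\pp\mathbf BU\|\lesssim\sqrt\epsilon$.

Next, there are $z_j\in H^1_0$ with $\|\Lambda(c_0u_j-z_j)\|\to0$, and we may cut them
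off to $\{t\le2\epsilon\}$. Comparing $c_0\hat u_j$ with $\hat z_j$ gives
$\|(1-\pp_0)c_0U\|\lesssim\sqrt\epsilon$. The fourth term of \eqref{eq.cyl} equals
$\lim(\|\nabla_N\hat u_j\|^2+\mu_j^2\|\hat u_j\|^2)$. It vanishes, since
$\nabla_N\hat u_j=\varphi'u_j$. The last term is $O(\epsilon)$. So \eqref{eq.cyl}
gives $1\lesssim\sqrt\epsilon$, which is false for small $\epsilon$.
\end{proof}

\section{Energy estimates and regularity}\label{sec.reg}

\subsection{Invertibility on $H^1$ implies invertibility on $H^2$}
In this subsection and the next, adjoints of operators on $H^1$ are taken with respect
to the inner product of $H^1$.

\begin{definition}
A bounded operator $A\colon H^1(M;W)\to H^1(M;W')$ is \emph{tame} if $A$ and $A^*$ are
bounded on $H^2$ and the following hold for $u,v\in H^2$.
\begin{enumerate}[(i)]
\item $[Au,v]=[u,A^*v]+O(\cE(u,v))$.
\item There are a bounded bundle map $\sigma$ and $\theta\in(0,1]$ such that
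$\|\Delta Au-\sigma\Delta u\|\lesssim\tau(u)^\theta\|u\|_2^{1-\theta}$, and the same
estimate holds for $A^*$ and $\sigma^*$.
\end{enumerate}
\end{definition}

For admissible $b$, define $A_b$ by $\la A_bu,v\ra_{H^1}=B_b(u,v)$. Let $\pi_0$ be the
orthogonal projection of $H^1$ onto $H^1_0$.

\begin{lemma}\label{lem.tame}
The operators $A_b$ and $\pi_0$ are tame. Sums, products, and adjoints of tame
operators are tame.
\end{lemma}

\begin{proof}
We have $A_b^*=A_{b^*}$. For $u\in H^2$,
\[
 B_b(u,v)=\la D_bu,v\ra-\int_\Sigma\la b(N,\nabla u),v\ra .
\]
So $A_b$ is bounded on $H^2$, by Proposition~\ref{prop.Lap}. For $u,v\in\CIc$, we have
$[A_bu,v]=B_b(u,Lv)$ and $\overline{[A_b^*v,u]}=B_b(Lu,v)$. Thus (i) follows from
Corollary~\ref{cor.comm}(i), \eqref{eq.bracket}, and density. Since
$(\Delta+1)A_bu=D_bu$, Equation~\eqref{eq.normal} gives (ii) with $\sigma=b(N,N)$.

Next, $(\Delta+1)\pi_0u=(\Delta+1)u$. So $\pi_0$ is bounded on $H^2$, and (ii) holds
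with $\sigma=1$. By the last claim of Lemma~\ref{lem.bdry} and density, $[w,z]=0$ if
$w\in H^2$ is orthogonal to $H^1_0$ and $z\in H^2\cap H^1_0$. Hence, by
\eqref{eq.bracket},
\[
 [\pi_0u,v]-[u,\pi_0v]=[\pi_0u,(1-\pi_0)v]-[(1-\pi_0)u,\pi_0v]=O(\cE(u,v)).
\]

For the last statement, only (ii) for products needs an argument. If $A$ is tame, then
\[
 \tau(Au)^2\lesssim|[A^*Au,u]|+\cE(u,u)\lesssim\|u\|_2\,\tau(u),
\]
by \eqref{eq.bracket} and Lemma~\ref{lem.bdry}. So (ii) holds for a product, with a
smaller $\theta$.
\end{proof}

\begin{proposition}\label{prop.inv}
If $A$ is tame, self-adjoint, and invertible on $H^1$, then $A^{-1}$ is bounded on
$H^2$.
\end{proposition}

\begin{proof}
We may take $\sigma=\sigma^*$. Let $\|u_0\|_2=1$ and $u(s)=e^{isA}u_0$. Then
$u(s)\in H^2$ and $\|u(s)\|_1\le1$. Put $Y=\max_{|s'|\le|s|}\|u(s')\|_2\ge1$. By (i),
$\frac d{ds}[u,u]=O(Y^{3/2})$. So \eqref{eq.bracket} gives
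$\tau(u)^2\lesssim(1+|s|)Y^{3/2}$. By (ii),
\[
 \tfrac d{ds}\Delta u=i\sigma\Delta u+O(\tau(u)^\theta Y^{1-\theta}),
\]
and $e^{is\sigma}$ is unitary. With \eqref{eq.normal}, this yields
$Y\lesssim(1+|s|)^2Y^{1-\theta/4}$. Hence $\|e^{isA}\|_{H^2\to H^2}\lesssim(1+|s|)^{8/\theta}$.

Choose a Schwartz function $\rho$ such that $\int\rho(s)e^{is\lambda}ds=1/\lambda$ on
the $H^1$-spectrum of $A$. Then $A^{-1}=\int\rho(s)e^{isA}ds$, and the integral
converges in the operator norm of $H^2$.
\end{proof}

\subsection{Proof of $H^2$-regularity}
Assume condition (ii) of Theorem~\ref{thm.main}, and let $\ell=1$. Let $u\in H^1$, and
suppose that the right hand side $\mathcal D$ of \eqref{eq.main} is finite. Put
$c=\mathrm{id}_{T^*M}\otimes c_0$ and $\Gamma=(\Delta_{\mathrm{Neu}}+1)^{-1}=1-A_g$. We
regard $\Gamma$ also as a map $(H^1)^*\to H^1$. Consider the tame, self-adjoint operator
\[
 A=A_a^*\pi_0A_a+A_b^*A_b+A_c^*(1-\pi_0)A_c+\Gamma .
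\]
We have
\[
 \la A_cu-c_0u,v\ra_{H^1}=-\la(\nabla c_0)u,\nabla v\ra-\la c_0u,v\ra .
\]
So $\|A_cu-c_0u\|_1\lesssim\|u\|$. Since $c_0\in W^{2,\infty}$,
Proposition~\ref{prop.Lap} also gives $\|A_cu-c_0u\|_2\lesssim\|u\|_1$. By the first of
these bounds and Theorem~\ref{thm.energy}, $\|v\|_1^2\lesssim\la Av,v\ra_{H^1}$ for all
$v\in H^1$. So $A^{-1}$ is bounded on $H^1$ and, by Proposition~\ref{prop.inv}, on $H^2$.

By Proposition~\ref{prop.Lap} and \eqref{eq.Green}, each of
\[
 \pi_0A_au,\qquad A_bu-\Gamma\beta\nabla u,\qquad(1-\pi_0)A_cu,\qquad\Gamma u
\]
lies in $H^2$ and has norm $O(\mathcal D)$. For the third one, note that
$(1-\pi_0)c_0u=(1-\pi_0)\tilde h_0$ for any extension $\tilde h_0\in H^2$ of $C_0u$.

It remains to deal with the unbounded coefficient $\beta$. Let $\mathsf E_\lambda$ be the
spectral projection of $\Delta_{\mathrm{Neu}}$ for $(\lambda^2,\infty)$, and let
$Z=A^{-1}A_b^*\mathsf E_\lambda\Gamma\beta\nabla$. The operator
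$(1-\mathsf E_\lambda)\Gamma\beta\nabla$ is bounded from $H^1$ to $H^2$. Therefore
\[
 u=z+Zu,\qquad\|z\|_2\le c_\lambda\mathcal D .
\]
By \eqref{eq.omega}, $\|\omega\mathsf E_\lambda\psi\|\lesssim\lambda^{-1/2}\|\psi\|_1$. So
we can fix $\lambda$ such that $\|Z\|_{H^1\to H^1}\le\frac12$. Moreover,
$\|Zv\|_2\lesssim\|\omega\nabla v\|\lesssim\|v\|_1^{1/2}\|v\|_2^{1/2}$, whence
\[
 \|Z^{r+1}z\|_2\le\tfrac12\|Z^rz\|_2+O(2^{-r}\|z\|_1).
\]
Thus $u=\sum_rZ^rz$ converges in $H^2$, and $\|u\|_2\lesssim\mathcal D$. \qed

\subsection{Higher regularity}
We continue to assume (ii) and argue by induction on $\ell\ge2$. By the induction
hypothesis, $u\in H^\ell$. We may therefore move the lower order terms to the data and
assume that $P=D_a$ and $C_1=c_1\nabla$. All memberships below come with norm bounds by
the right hand side of \eqref{eq.main}.

Let $\tilde N\in W^{\ell,\infty}$ extend $\nu$. Put
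$\tilde\Pi=1-\tilde N\otimes\tilde N$ and $w=\tilde\Pi\nabla u\in H^{\ell-1}$. The bundle
$T^*M\otimes E$ has curvature in $W^{\ell-2,\infty}$. The problem $(P,C_0,C_1)$ tensored
with the identity of $T^*M$ satisfies (ii), with the same constants. Now
\[
 Pw-\tilde\Pi\nabla Pu\in H^{\ell-2},\qquad c_0w-\tilde\Pi\nabla(c_0u)\in H^\ell,\qquad
 c_1\nabla w-\tilde\Pi\nabla(c_1\nabla u)\in H^{\ell-1}.
\]
For the first of these, note that moving $\nabla_k$ past $\nabla_i\nabla_j$ produces only
terms of the form $R\,\nabla u$, $R^E\nabla u$, and $(\nabla R^E)u$. No derivative of $R$
occurs.

On $\Sigma$, the operator $\tilde\Pi\nabla$ is tangential. So, in the boundary values of
the last two expressions, we may replace $c_0u$ and $c_1\nabla u$ by extensions of $C_0u$
in $H^{\ell+1}$ and of $C_1u$ in $H^\ell$. For $\ell=2$, the boundary value is understood
as in \eqref{eq.weak}. Hence $Pw\in H^{\ell-2}$, $C_0w\in H^{\ell-1/2}$, and
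$C_1w\in H^{\ell-3/2}$. By the induction hypothesis, $w\in H^\ell$.

It follows that $\nabla^2u$ lies in $H^{\ell-1}$ once $\tilde\Pi$ is applied to either
index. So, with $z=\nabla^2u(\tilde N,\tilde N)$, both
$\nabla^2u-\tilde N\otimes\tilde N\,z$ and $(1-|\tilde N|^2)z$ lie in $H^{\ell-1}$. The
equation then gives $a(\tilde N,\tilde N)z\in H^{\ell-1}$. By uniform ellipticity,
\[
 (1-|\tilde N|^2)^2+a(\tilde N,\tilde N)^*a(\tilde N,\tilde N)
\]
has an inverse in $W^{\ell,\infty}$. Thus $z\in H^{\ell-1}$ and $u\in H^{\ell+1}$. This
proves that (ii) implies (i) and the last statement of Theorem~\ref{thm.main}. \qed

\subsection{The converse}
The implication (i) $\Rightarrow$ (ii) is the usual local argument, as in \cite{GN}.
Testing \eqref{eq.main} with $\varphi(\sqrt\lambda\,x)e^{i\lambda\xi\cdot x}v$ in normal
coordinates at an interior point, and letting $\lambda\to\infty$, gives uniform
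ellipticity.

Next, let $w$ and $\xi$ be as in Definition~\ref{def.SL}. In the collar, with normal
coordinates $y$ on $\Sigma$ centered at the given point, put
\[
 \Phi_\lambda=\varphi(\sqrt\lambda\,y)\chi(t)e^{i\lambda\xi\cdot y},\qquad
 u_\lambda=\Phi_\lambda w(\lambda t),\qquad
 \rho_\lambda=\lambda^{\ell+1/2}\|\varphi(\sqrt\lambda\,\cdot)\|_{L^2(\RR^{n-1})} .
\]
As $\lambda\to\infty$, we have
$\|u_\lambda\|_{\ell+1}\ge(\|w\|_{H^1}-o(1))\rho_\lambda$ and
$\|Pu_\lambda\|_{\ell-1}+\|u_\lambda\|_1=o(\rho_\lambda)$. Let $z_0=c_0w(0)$ and
$z_1=c_1\pa_\xi w(0)$. Then $C_ju_\lambda$ is the trace of
$\lambda^j\Phi_\lambda e^{-\lambda t}z_j$, up to the trace of a section with
$H^{\ell+1-j}$-norm $o(\rho_\lambda)$. So \eqref{eq.main} gives
$\|w\|_{H^1}\le c'(|z_0|+|z_1|)$, where $c'$ depends only on $c$, $n$, and $\ell$. The
proof of Theorem~\ref{thm.main} is complete. \qed

\subsection{The Robin problem}

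\begin{proof}[Proof of Corollary~\ref{cor.Robin}]
We take $F_0=F_1=E$. Uniform ellipticity is clear. Let $w$ be as in
Definition~\ref{def.SL}, let $z_0,z_1$ be as above, and put
$\eta=-a(\nu,\pa_\xi w)(0)$. Then $z_0=e_0w(0)$ and $z_1=e_1\eta+\mathsf q\,e_1w(0)$, where
the principal symbol $\mathsf q$ of $Q$ is skew-Hermitian. Integration by parts gives
\[
 c_a\|w\|_{H^1}^2\le\Re\la\eta,w(0)\ra=\Re\la\eta,z_0\ra+\Re\la z_1,w(0)\ra .
\]
By the differential equation, $|\eta|+|w(0)|\lesssim\|w\|_{H^2}\lesssim\|w\|_{H^1}$. So the
uniform Shapiro-Lopatinski condition holds, and Theorem~\ref{thm.main} applies.
\end{proof}

\subsection{The geometric hypotheses are needed}\label{ssec.sharp}
Each example below is a family of surfaces indexed by $\epsilon\to0$, on which the best
constant for the scalar Laplacian tends to infinity. The disjoint union of a sequence of
them is a counterexample. We let $\chi_0\in\CIc(\RR)$ be equal to $1$ on $[-1,1]$.

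\begin{example}[Curvature]
On $\mathbb C$, consider the complete metrics $(|z|^2+\epsilon^2)^\gamma|dz|^2$, with
$\gamma>-1$. Their curvature has the sign of $-\gamma$. The function
$u=\chi_0(|z|)\Re z$ is harmonic for $|z|<1$. So $\|u\|_1$ and all Sobolev norms of
$\Delta u$ stay bounded as $\epsilon\to0$. The limit metric is a cone. Near its tip,
$|\nabla^ku|$ is comparable to $r^{\beta-k}$ for $k=2,3$, where $r$ is the distance to the
tip and $\beta=1/(1+\gamma)$ is not an integer. Fatou's lemma gives the following.
\begin{itemize}
\item For $\gamma=1$, $\|\nabla^2u\|\to\infty$. So (G1) cannot be dropped.
\item For $-\frac12<\gamma<0$, (G1) holds but $\|\nabla^3u\|\to\infty$. So (G4) cannot be
dropped for $\ell=2$.
\item For $p>2$ and $\gamma<0$ close to $0$, $\|\nabla^2u\|_{L^p}\to\infty$, while
$\|u\|_{W^{1,p}}$ and $\|\Delta u\|_{L^p}$ stay bounded.
\end{itemize}
The first and third phenomena are known; see \cite{GP} and \cite{DN,MV}, respectively.
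\end{example}

\begin{example}[Second fundamental form]
The domains $\{|z|\ge\epsilon\}$ are flat and satisfy (G3) for every $\delta$. The function
$u=\chi_0(|z|)\log(|z|/\epsilon)/|\log\epsilon|$ vanishes on the boundary, and
$\|u\|_1+\|\Delta u\|$ is bounded. However, $\|\nabla^2u\|$ is of order
$1/(\epsilon|\log\epsilon|)$. So (G2) cannot be dropped.
\end{example}

\begin{example}[Collar]
The domains $\{\epsilon\sinh(x+iy)\mid x\in\RR,\ |y|\le\epsilon\}\subset\mathbb C$ are flat.
They are bounded by hyperbolas whose curvature is at most $2$ for small $\epsilon$. The
function $u=x\,\chi_0(\epsilon\cosh x)$ satisfies the Neumann condition and is harmonic
where $\epsilon\cosh x<1$. We have $\|u\|_1+\|\Delta u\|=O(\sqrt\epsilon\,|\log\epsilon|)$.
The region $1<x<2$ has area of order $\epsilon^3$, and there $|\nabla^2u|$ is of order
$\epsilon^{-2}$. So $\|\nabla^2u\|$ is at least of order $\epsilon^{-1/2}$, and (G3) cannot
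be dropped.
\end{example}

\end{document}
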